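# Palais' slice theorem for Banach and tame Fréchet Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the slice theorem of Palais, in its original topological form, to every tame Fréchet Lie group. This class contains the Banach Lie groups, and the diffeomorphism groups and gauge groups over closed manifolds. A proper continuous action of such a group on a metrizable space has a slice at a point if and only if the orbit space is paracompact near that point. No complement to the orbit, ellipticity or local addition is needed. The proof rests on a substitute for Haar measure, which exists for proper actions of groups that are not locally compact. For smooth proper actions of Banach Lie groups on Banach manifolds, slices always exist. In the separable case, we deduce that the orbit space always has a locally finite stratification by topological manifolds.

**Keywords:** proper actions, slice theorem, orbit type stratification, continuous selections, Nash–Moser iteration

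**MSC:** 58B25 (22E65, 54H15, 54C65, 58A35, 58D19)

## 1 Introduction

Palais [Pa] proved that a proper action of a finite-dimensional Lie group $G$ has a slice at every point $x$. That is, a neighborhood of the orbit is a twisted product $G\times_{G_x}S$. His theorem concerns continuous actions on topological spaces, and it asks for nothing beyond properness. If the action is smooth, then $S$ can be chosen to be a submanifold, and the orbit types stratify the quotient.

For the infinite-dimensional groups of geometry and field theory, slices were first built one example at a time by elliptic methods [Eb, IM, KR]. General theorems are due to Subramaniam [Su] and to Diez and Rudolph [DR1], whose result underlies the theory of normal forms and symplectic reduction in [DR2, DR3]. Besides properness and an invariant metric, it requires a stabilizer that is a principal Lie subgroup, an orbit that is a submanifold with an invariant normal bundle, and an equivariant local addition adapted to the orbit. For Banach Lie groups, Jotz and Neeb [JN] showed that the tangent spaces to the orbits of a proper action are closed, which settles the case of Hilbert manifolds. Slices for actions that are merely continuous have been studied for locally compact groups, see for example [An, BPS].

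Both [DR1] and [JN] cite the translation action of $c_0$ on $\ell^\infty$ as a reason not to expect a general theorem like that of Palais. This example does rule out slices that are submanifolds. It has a topological slice, however, by the Bartle–Graves theorem [BG]. The aim of this paper is to show that this is the general situation.

**Theorem A.** *Let a tame Fréchet Lie group $G$ act continuously and properly on a metrizable space $X$, and let $x\in X$. Then $G_x$ is a compact Lie group, and the following are equivalent:*

1. *There is a topological slice at $x$.*
2. *Some invariant neighborhood of $x$ has a compatible $G$-invariant metric.*
3. *The orbit of $x$ has a paracompact neighborhood in $X/G$.*

Thus, of the additional hypotheses in [DR1], only the invariant metric remains, and it is necessary. For separable $X$, condition (3) just says that $X/G$ is regular near the orbit. Regularity of the orbit space is already built into Palais' own notion of properness [Pa, §1.2]. In the Banach category no condition remains.

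**Theorem B.** *Every smooth proper action of a Banach Lie group $G$ on a metrizable Banach manifold $M$ has a topological slice at every point. The connected components of the orbit type subsets form a locally finite partition of $M/G$ satisfying the frontier condition. If $M$ is separable, they are topological manifolds modeled on $\mathbb R^n$ or $\ell^2$.*

Three problems have to be overcome.

- Palais averages with Haar measure, which $G$ does not have. We construct instead a continuous equivariant family of probability measures on $G$, parametrized by $X$ (Theorem 2.4). This works for every group with a complete left-invariant metric. The construction is an equivariant version of Michael's approximation method [Mi1] and of the measure-valued selections in [RSS].
- Measures have to be turned into points of $G/G_x$, but there is no Riemannian center of mass and no usable inverse function theorem. We use an iteration in the style of Moser [Mo] that inverts no linear operator. It is combined with the averaging method of Grove, Karcher and Ruh [GKR], in the groupoid form due to Zung [Zu].
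- A topological slice has no linear structure from which to read off the strata. In the Banach case we show that nearby orbits meet finite-dimensional representations that are uniformly transversal to the given orbit (Lemma 4.3).

As in [DR1], we first prove a general slice theorem (Theorem 3.2). We then verify its assumptions for tame groups (Theorem 3.7) and for Banach actions (Theorem 3.10).

The second part of the paper treats the stratification (Theorem 4.1). Diez and Rudolph ask whether passing to connected components restores the frontier condition in infinite dimensions [DR1, §4.1]. The answer is yes for Banach actions and no for tame actions (Example 4.5). In Theorem B, the strata need not be smooth manifolds (Example 4.4). We do not know whether the conditions of Theorem A hold for every proper tame smooth action.

## 2 Slices

### 2.1 Proper actions

All groups and all spaces on which they act are metrizable, and all actions are continuous. The projection $\pi:X\to X/G$ is an open map. The action is *proper* if $(g_n)$ has a convergent subsequence whenever $(x_n)$ and $(g_nx_n)$ converge. In this case stabilizers are compact, orbits are closed and $X/G$ is Hausdorff [DR1, §2.3]. For $U\subseteq X$, put
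$$\langle U\rangle=\{g\in G: gU\cap U\neq\emptyset\}.$$

**Lemma 2.1.** *Let the action be proper and let $O\supseteq G_x$ be open in $G$. Then $x$ has arbitrarily small $G_x$-invariant open neighborhoods $U$ with $\langle U\rangle\subseteq O$.*

*Proof.* As $G_x$ is compact, the $G_x$-invariant open neighborhoods form a basis at $x$. If the claim fails, there are $g_n\notin O$ and $x_n\to x$ with $g_nx_n\to x$. A subsequence of $(g_n)$ then converges to an element of $G_x\setminus O$, which is absurd. ∎

### 2.2 Generalities on slices

**Definition 2.2.** Let $K=G_x$ be compact. A *(topological) slice* at $x$ is a $K$-invariant set $S\ni x$ such that $GS$ is open and $G\times_KS\to GS$, $[g,s]\mapsto gs$, is a homeomorphism.

If $S$ is a slice, then $\langle S\rangle=K$ and $GS/G\cong S/K$. The intersection of $S$ with a $K$-invariant open neighborhood of $x$ is again a slice. If $K$ is a Lie group, then $G\to G/K$ has a local section $\chi$ by Gleason's theorem [Gl], and $(u,s)\mapsto\chi(u)s$ is an open embedding. These are the axioms (SL1)–(SL3) of [DR1], read in the topological category.

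**Lemma 2.3.** *Let $X'$ be an invariant open neighborhood of $x$, and let $r:X'\to G/K$ be continuous and equivariant with $r(x)=eK$. Then $S=r^{-1}(eK)$ is a slice.*

*Proof.* The map $G\times_KS\to X'$ is a continuous bijection. If $g_ns_n\to gs$, then $g_nK\to gK$, so $g_nk_n\to g$ for suitable $k_n\in K$. Hence $k_n^{-1}s_n\to s$ and $[g_n,s_n]\to[g,s]$. ∎

### 2.3 Averaging without Haar measure

A *measure* will always be a Borel probability measure with compact support. For compact $A\subseteq G$, let $P(A)$ be the compact space of measures on $A$ with the weak topology. We write $g\mu$ and $\mu g$ for the translates of $\mu$.

**Theorem 2.4 (Averaging theorem).** *Let $G$ have a complete left-invariant metric $d$, and let $G$ act properly on $X$ with $X/G$ paracompact. Let $U\subseteq X$ be open with $GU=X$. Then there are measures $\mu_x$ on $G$, for $x\in X$, such that:*

1. *$\mu_{gx}=g\mu_x$.*
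2. *If $x_j\to x$, then $\mu_{x_j}\to\mu_x$ in $P(A)$ for some compact $A\subseteq G$.*
3. *$g^{-1}x\in\overline U$ for all $g\in\operatorname{supp}\mu_x$.*

*Proof.* Let $d_W(\mu,\nu)$ be the supremum of $\int f\,d\mu-\int f\,d\nu$ over all $1$-Lipschitz functions $f$. It metrizes each $P(A)$. Let $D(\mu,\nu)$ be the larger of $d_W(\mu,\nu)$ and the Hausdorff distance between the supports. The metric $D$ is left-invariant, and convex combinations satisfy
$$D\Big(\sum t_i\mu_i,\sum t_i\nu_i\Big)\le\max_i D(\mu_i,\nu_i).\tag{2.1}$$
The same holds for averages over a compact group.

*Step 1: a tree of local measures.* We construct index sets $I_0,I_1,\dots$, where each element of $I_{n+1}$ is a child of one element of $I_n$. To each $\alpha\in I_n$ we attach an open set $U_\alpha\subseteq X$, a measure $m_\alpha$ and a continuous function $\lambda_\alpha$ on $X/G$, with the following properties.

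- (a) $(\lambda_\alpha)_{\alpha\in I_n}$ is a locally finite partition of unity with $\operatorname{supp}\lambda_\alpha\subseteq\pi(U_\alpha)$. Each $\lambda_\alpha$ is the sum of the $\lambda_\gamma$ over its children $\gamma$.
- (b) $z^{-1}U_\alpha\subseteq U$ for $z\in\operatorname{supp}m_\alpha$, and $U_\gamma\subseteq U_\alpha$ for each child $\gamma$.
- (c) If $n\ge1$, then $D(gm_\alpha,m_\alpha)\le2^{-n}$ for $g\in\langle U_\alpha\rangle$, and $D(m_\gamma,m_\alpha)\le2^{-n}$ for each child $\gamma$.

The set $I_0$ has one element, with data $(U,\delta_e,1)$. An element $\alpha\in I_n$ gets one child $\gamma$ for each $y\in U_\alpha$. Put
$$m_\gamma=\int_{G_y}km_\alpha\,dk .$$
Since $G_y\subseteq\langle U_\alpha\rangle$, the second part of (c) follows from the first. The set
$$O_\gamma=\{g: d(gz,z)<2^{-n-1}\text{ for all }z\in\operatorname{supp}m_\gamma\}$$
is an open neighborhood of $e$. By Lemma 2.1, choose a $G_y$-invariant open neighborhood $U_\gamma\subseteq U_\alpha$ of $y$ with $\langle U_\gamma\rangle\subseteq O_\gamma G_y$. The first part of (c) holds for $\gamma$ because $m_\gamma$ is $G_y$-invariant. Property (b) holds because $\operatorname{supp}m_\gamma=G_y\operatorname{supp}m_\alpha$ and $U_\gamma$ is $G_y$-invariant.

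The sets $\pi(U_\gamma)$ and the complement of $\operatorname{supp}\lambda_\alpha$ cover $X/G$. Multiplying a subordinate locally finite partition of unity by $\lambda_\alpha$ gives the functions $\lambda_\gamma$.

*Step 2: the limit.* An *$n$-approximation at $x$* is a measure
$$\nu_n=\sum_{\alpha\in I_n}\lambda_\alpha(\pi x)\,g_\alpha m_\alpha ,$$
where in each nonzero term $g_\alpha$ is any element with $x\in g_\alpha U_\alpha$. If $\gamma$ is a child of $\alpha$, then $g_\alpha^{-1}g_\gamma\in\langle U_\alpha\rangle$. So (c) gives $D(g_\gamma m_\gamma,g_\alpha m_\alpha)\le2^{1-n}$ for $n\geq 1$. By (a) and (2.1),
$$D(\nu_n,\nu_{n+1})\le2^{1-n}$$
for all choices. Hence the union of the supports of the $\nu_n$ is totally bounded, and so it is relatively compact. The $\nu_n$ converge to a measure $\mu_x$ that is independent of the choices. For every $n$-approximation $\nu_n$ at $x$,
$$d_W(\mu_x,\nu_n)\le2^{2-n},\qquad d(z,\operatorname{supp}\nu_n)\le2^{2-n}\quad\text{for }z\in\operatorname{supp}\mu_x.\tag{2.2}$$
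Independence of the choices gives (1), and (b) gives (3).

*Step 3: continuity.* Let $x_j\to x$ and fix $n\ge 1$. Only finitely many $\alpha\in I_n$ satisfy $\pi x\in\operatorname{supp}\lambda_\alpha$. Choose $g_\alpha$ for these. For large $j$, no other index contributes at $x_j$, and the same $g_\alpha$ can be used there. By (2.2), $\limsup_j d_W(\mu_{x_j},\mu_x)\le2^{3-n}$. Moreover, all but finitely many of the supports lie within $2^{2-n}$ of the compact set $\bigcup g_\alpha\operatorname{supp}m_\alpha$. Since $n$ is arbitrary, the union of all the supports is totally bounded, and (2) follows. ∎

**Remark 2.5.** For locally compact $G$, such a family is given by a cut-off function times Haar measure, and $\mu_x$ can be used in the same way. For example, let $G$ be the diffeomorphism group of a closed manifold with Riemannian metric $\gamma$. Then $x\mapsto\int g_*\gamma\,d\mu_x(g)$ is a continuous equivariant map from $X$ to the space of Riemannian metrics.

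## 3 Slice theorem

### 3.1 General slice theorem

For $O\subseteq G$, call a set $A\subseteq G$ *$O$-small* if $A^{-1}A\subseteq O$.

**Definition 3.1.** Let $K\subseteq G$ be a compact subgroup. A *$K$-equivariant center of mass* consists of an open neighborhood $\mathcal V$ of $e$, invariant under conjugation by $K$, and a map $\beta$ from the measures with $\mathcal V$-small support to $G$. We require that
$$\beta(g\mu k)=g\beta(\mu)k\qquad(g\in G,\ k\in K),$$
and that $\beta$ be continuous on $P(A)$ for each compact $\mathcal V$-small set $A$.

**Theorem 3.2 (General slice theorem).** *Let $G$ have a complete left-invariant metric and act properly on $X$. Let $x\in X$, and assume that $G$ has a $G_x$-equivariant center of mass. Then $G_x$ is a Lie group, and conditions (1)–(3) of Theorem A are equivalent.*

For the proof, we need centers of mass for measures that are spread out along a coset of $G_x$.

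**Lemma 3.3.** *Assume that $G$ has a $K$-equivariant center of mass. Then $K$ is a Lie group. Moreover, there are an open set $O\supseteq K$ and a $G$-equivariant map $\bar\beta$ from the measures with $O$-small support to $G/K$, which is continuous on $P(A)$ for each compact $O$-small set $A$.*

*Proof.* A compact subgroup $L\subseteq\mathcal V$ is trivial, because left multiplication by $L$ fixes the center of mass of its Haar measure. By the Peter–Weyl theorem, $K$ is therefore a closed subgroup of some $\mathrm O(N)$.

Give the space of matrices the Hilbert–Schmidt norm. The nearest point projection $p$ onto $K$ is smooth near $K$. It commutes with transposition and with multiplication by $K$ on either side. Extend the inclusion of $K$ to a continuous matrix-valued function $\phi$ on $G$, and put
$$\sigma(g)=p\big(\tfrac12(\phi(g)+\phi(g^{-1})^T)\big).$$
Then $\sigma$ retracts a neighborhood of $K$ in $G$ onto $K$, and $\sigma(g^{-1})=\sigma(g)^{-1}$. Given $\eta>0$, we can choose $O$ so small that $\|\sigma(a)\sigma(b)-\sigma(ab)\|\le\eta$ for $a,b\in O$.

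Let $A$ be compact and $O$-small, and let $\mu\in P(A)$. For a continuous map $c:A\times A\to K$ with $c(h,g)=c(g,h)^{-1}$, put
$$\Delta(c)=\sup_{g,z,h}\|c(g,z)c(z,h)-c(g,h)\|,\qquad c'(g,h)=p\Big(\int c(g,z)c(z,h)\,d\mu(z)\Big).$$
If $\Delta=\Delta(c)$ is small, then $c'$ is defined, has the same symmetry, and satisfies $\|c'-c\|\le2\Delta$. We claim that
$$\Delta(c')\le C\Delta^2,$$
with $C$ depending only on $K\subseteq \mathrm O(N)$.

Replacing $c(g,h)$ by $u(g)c(g,h)u(h)^{-1}$, with $u:A\to K$, preserves $\Delta$ and commutes with $c\mapsto c'$. Taking $u=c(z_0,\cdot)$ for some $z_0\in A$, we may assume $\|c-1\|\le\Delta$. Then $c=\exp\zeta$, where $\zeta(g,h)=-\zeta(h,g)=O(\Delta)$. With $\bar\zeta(g)=\int\zeta(g,z)\,d\mu(z)$, we get
$$\int c(g,z)c(z,h)\,d\mu(z)=1+\bar\zeta(g)-\bar\zeta(h)+O(\Delta^2)=e^{\bar\zeta(g)}e^{-\bar\zeta(h)}+O(\Delta^2).$$
The leading term on the right is a $K$-valued map of defect zero. This proves the claim.

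For small $\eta$, the iteration started at $c_0(g,h)=\sigma(g^{-1}h)$ therefore converges uniformly in $(\mu,g,h)$. The limit $c^\mu$ satisfies
$$c^\mu(g,z)c^\mu(z,h)=c^\mu(g,h),\qquad\|c^\mu-c_0\|\le4\eta,\qquad c^{a\mu}(ag,ah)=c^\mu(g,h)\quad(a\in G).$$
It is continuous on $P(A)\times A\times A$, and its values do not depend on the choice of $A$.

Choose a neighborhood $\mathcal V'$ of $e$ that is $\mathcal V$-small. Shrink $\eta$ and $O$ so that $ak^{-1}\in\mathcal V'$ whenever $a\in O$, $k\in K$ and $\|k-\sigma(a)\|\le4\eta$. For $z\in A$, define $f_z^\mu(g)=g\,c^\mu(g,z)$. Then
$$z^{-1}f^\mu_z(g)=(z^{-1}g)\,c^\mu(z,g)^{-1}\in\mathcal V'.$$
So, for fixed $z$, all values $f_z^\mu(g)$ lie in one compact $\mathcal V$-small set. Put
$$\bar\beta(\mu)=\beta\big((f^\mu_z)_*\mu\big)K .$$
This does not depend on $z$, because $f^\mu_{z'}=f^\mu_z\cdot c^\mu(z,z')$ and $\beta$ is $K$-equivariant. Equivariance and continuity follow from those of $c^\mu$ and $\beta$. ∎

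*Proof of Theorem 3.2.* Put $K=G_x$. It is a Lie group by Lemma 3.3.

(1)⇒(2). As $K$ is compact, $S$ has a $K$-invariant metric, and $G$ has a left-invariant metric that is right $K$-invariant. The quotient metric on $G\times_KS$ is compatible and $G$-invariant.

(2)⇒(3). Orbits are closed, so the distance between orbits metrizes the quotient.

(3)⇒(1). Let $O$ be as in Lemma 3.3. Choose open neighborhoods $U,U'$ of $x$ with $\overline U\subseteq U'$ and $\langle U'\rangle\subseteq O$. A paracompact Hausdorff space is regular, and its closed subsets are paracompact. So $\pi x$ has a paracompact neighborhood $Y\subseteq\pi(U)$. Apply Theorem 2.4 to $\pi^{-1}(Y)$ and its open subset $U\cap\pi^{-1}(Y)$.

For $y\in\pi^{-1}(Y)$, the open set $\Omega_y=\{g:g^{-1}y\in U'\}$ is $O$-small and contains $\operatorname{supp}\mu_y$. Hence
$$r(y)=\bar\beta(\mu_y)\in G/K$$
is defined and equivariant.

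Let $y_j\to y$, and let $A_n$ be the closure of $\bigcup_{j\ge n}\operatorname{supp}\mu_{y_j}$. These sets are compact and decreasing, and they contain $\operatorname{supp}\mu_y$. Every $g$ in their intersection satisfies $g^{-1}y\in\overline U$. Thus some $A_n$ lies in $\Omega_y$, and continuity of $\bar\beta$ on $P(A_n)$ gives $r(y_j)\to r(y)$.

Finally, write $r(x)=aK$. Then $a^{-1}Ka\subseteq K$. Equality holds, since the two groups have the same dimension and the same number of components. Compose $r$ with $gK\mapsto ga^{-1}K$, and apply Lemma 2.3 on the interior of $\pi^{-1}(Y)$. ∎

### 3.2 Slice theorem for tame Fréchet Lie groups

We recall the definitions of [Ha, Part II]. For a Banach space $B$, let $\Sigma=\Sigma(B)$ be the space of sequences $v=(v_i)_{i\ge0}$ in $B$ for which all the norms $\|v\|_j=\sum_ie^{ij}\|v_i\|$, $j\geq0$, are finite. A continuous map $F$ between graded Fréchet spaces is *tame* if every point has a neighborhood on which, for some $r$ and all large $j$,
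$$\|F(v)\|_j\le C_j(1+\|v\|_{j+r}).$$
A graded Fréchet space is *tame* if its identity map factors through some $\Sigma(B)$ by tame linear maps. A *tame Fréchet Lie group* is modeled on such a space, and its chart changes, multiplication and inversion are smooth and tame together with all their derivatives. Examples are all Banach Lie groups, the diffeomorphism groups of closed manifolds [Ha], and the gauge and automorphism groups of principal bundles over them [ACMM].

For $\theta\ge1$, let $S_\theta$ replace the entries $v_i$ with $e^i>\theta$ by zero. Then
$$\|S_\theta v\|_{j+i}\le\theta^i\|v\|_j,\qquad\|v-S_\theta v\|_j\le\theta^{-i}\|v\|_{j+i},\qquad\|v\|_j\le\|v\|_0^{1-j/J}\|v\|_J^{j/J}\tag{3.1}$$
for $i\ge0$ and $0\le j\le J$.

Let $G$ be a tame Fréchet Lie group and let $K\subseteq G$ be a compact subgroup. We do not assume that $K$ is a submanifold. A chart at $e$, combined with the factorization through $\Sigma$, gives two smooth tame maps. One is a map $\iota$ from a neighborhood of $e$ to $\Sigma$, and the other is a map $\rho$ from a neighborhood of $0\in\Sigma$ to $G$. They satisfy $\iota(e)=0$ and $\rho\circ\iota=\mathrm{id}$. Put
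$$F_{x,k,l}(v)=\iota\big(k^{-1}x\,l\,\rho(v)\,l^{-1}k\big).$$

**Lemma 3.4.** *There are $s\ge1$, $\delta>0$ and a neighborhood $\mathcal V_0$ of $e$ with the following property. For $x\in\mathcal V_0$ and $k,l\in K$, the map $F=F_{x,k,l}$ is defined on $\mathcal B=\{\|v\|_s<\delta\}$. On $\mathcal B$ it satisfies, with uniform constants,*
$$\|F(v)\|_j\le C_j\big(1+\|\iota x\|_{j+s}+\|v\|_{j+s}\big)\quad(j\ge0),\tag{3.2}$$
$$\|F'(v)u\|_0\le C\|u\|_s,\qquad\|F''(v)(u,u)\|_0\le C\|u\|_s^2.\tag{3.3}$$

*Proof.* The map $(x,k,l,v)\mapsto F_{x,k,l}(v)$ is smooth and tame near $\{e\}\times K\times K\times\{0\}$ in $G^3\times\Sigma$. Cover $K\times K$ by finitely many compact sets, near each of which one tame estimate holds in charts. On such a set, the coordinates of $k$ and $l$ are bounded in every norm. This gives (3.2) for large $s$. The estimates (3.3) follow in the same way from homogeneity in $u$ and continuity of the derivatives at $u=0$. ∎

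**Lemma 3.5.** *$G$ has a complete left-invariant metric.*

*Proof.* A compatible left-invariant metric exists by the Birkhoff–Kakutani theorem. Let $(g_n)$ be a Cauchy sequence, so that $g_n^{-1}g_m\to e$. After translating and discarding finitely many terms, $g_n\in\mathcal V_0$ and $\|\iota g_n\|_s\le\delta/2$. For large $n$ and $m$,
$$\iota g_m=F_{g_n,e,e}\big(\iota(g_n^{-1}g_m)\big),\qquad\iota g_n=F_{g_n,e,e}(0).$$
By (3.3), the sequence $(\iota g_m)$ is Cauchy for $\|\cdot\|_0$. Given $j$, fix $n$ with $\|\iota(g_n^{-1}g_m)\|_{j+s}<\delta$ for all $m\geq n$. Then (3.2) shows that $(\iota g_m)$ is bounded for $\|\cdot\|_j$. By interpolation, it converges in $\Sigma$ to some $v\in\mathcal B$. Hence $g_m\to\rho(v)$. ∎

To find a center of mass, we let each point of the support hold a candidate, recorded in its own chart. In each step, it moves towards the average of all the candidates. Averages taken in different charts agree to second order, so the candidates merge rapidly.

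**Proposition 3.6.** *$G$ has a $K$-equivariant center of mass.*

*Proof.* Put $J=8s(3s+1)$ and $\theta_{n+1}=\theta_n^{3/2}$, where $\theta_0\ge2$ is fixed below. Let $\mathcal V\subseteq\mathcal V_0$ be an open neighborhood of $e$, invariant under conjugation by $K$, on which $\|\iota x\|_{J+s}<\theta_0^{-1}$.

Let $A$ be compact and $\mathcal V$-small, and let $\mu\in P(A)$. Give $\Omega=A\times K$ the product $\nu$ of $\mu$ and Haar measure. For $\omega=(g,k)$ and $\omega'=(h,l)$, put
$$\iota_\omega(z)=\iota(k^{-1}g^{-1}zk),\qquad\rho_\omega(v)=gk\rho(v)k^{-1},\qquad F_{\omega\omega'}=\iota_\omega\circ\rho_{\omega'}=F_{g^{-1}h,k,l}.$$
Then $\rho_\omega\circ\iota_\omega=\mathrm{id}$, and so $F_{\omega\omega'}\circ F_{\omega'\omega''}=F_{\omega\omega''}$ wherever the left side is defined. Define $a_n:\Omega\to\Sigma$ by $a_0=0$ and
$$w_n(\omega,\omega')=F_{\omega\omega'}(a_n(\omega'))-a_n(\omega),\qquad\bar w_n(\omega)=\int w_n(\omega,\omega')\,d\nu(\omega'),\qquad a_{n+1}=a_n+S_{\theta_n}\bar w_n.$$
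Write $|\cdot|_j$ for the supremum of $\|\cdot\|_j$. The constants below do not depend on $A$, $\mu$, $n$ or $\theta_0$.

*High norms.* Suppose that $a_0,\dots,a_n$ take values in $\mathcal B$. Fix $j$, and put
$$N_j=1+\sup_{g,h\in A}\|\iota(g^{-1}h)\|_{j+s},\qquad M_i=N_j+|a_i|_{j+s}.$$
By (3.2), $|w_i|_j\le C_jM_i$. By (3.1), $M_{i+1}\le C_j\theta_i^sM_i$. Now $\theta_0\cdots\theta_{n-1}\le\theta_n^2$, and $C_j^n/\theta_n$ is bounded. Therefore, after enlarging $C_j$,
$$|w_n|_j\le C_jN_j\theta_n^{3s}.\tag{3.4}$$
The exponent does not depend on $j$. Note also that $N_J\le2$.

*Low norms.* We show by induction that $a_n$ takes values in $\mathcal B$ and that
$$|w_n|_0\le\theta_n^{-1}.\tag{3.5}$$
For $n=0$ this holds because $w_0(\omega,\omega')=\iota(k^{-1}g^{-1}hk)$. Assume it up to $n$. By (3.1), (3.4) and the choice of $J$,
$$|w_i|_s\le C\theta_i^{-7/8}\quad(i\le n),\qquad|\bar w_n-S_{\theta_n}\bar w_n|_s\le C\theta_n^{4s-J}\le C\theta_n^{-2}.\tag{3.6}$$
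For large $\theta_0$ we have $C\sum_{i\ge0}\theta_i^{-7/8}\le\delta/2$. Then $a_{n+1}$, the function $b=a_n+\bar w_n$, and the points
$$y(\omega',\omega'')=F_{\omega'\omega''}(a_n(\omega''))=a_n(\omega')+w_n(\omega',\omega'')$$
all have $s$-norm at most $\delta/2$. We have
$$b(\omega')=\int y(\omega',\omega'')\,d\nu(\omega''),\qquad b(\omega)=\int F_{\omega\omega'}\big(y(\omega',\omega'')\big)\,d\nu(\omega'').$$
Expand $F_{\omega\omega'}$ about $b(\omega')$ in the second integral. The linear term integrates to zero. Since $\|y(\omega',\omega'')-b(\omega')\|_s\le2|w_n|_s$, the estimate (3.3) gives
$$\|F_{\omega\omega'}(b(\omega'))-b(\omega)\|_0\le C|w_n|_s^2.$$
Moreover, $b-a_{n+1}=\bar w_n-S_{\theta_n}\bar w_n$. Hence (3.3) and (3.6) yield
$$|w_{n+1}|_0\le C\theta_n^{-7/4}+C\theta_n^{-2}\le\theta_n^{-3/2}=\theta_{n+1}^{-1}$$
if $\theta_0$ is large enough. This fixes $\theta_0$ and completes the induction.

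*The limit.* Given $j$, interpolate between (3.5) and the estimate (3.4) for a much larger index. This gives $|w_n|_j\le C_{j,A}\,\theta_n^{-1/2}$, where the constant now depends on $A$. So $w_n\to0$ and $a_n\to a$ in every norm, uniformly on $P(A)\times\Omega$. In the limit,
$$\iota_\omega\big(\rho_{\omega'}(a(\omega'))\big)=a(\omega).$$
Applying $\rho_\omega$, we see that
$$\beta(\mu)=\rho_\omega(a(\omega))$$
does not depend on $\omega$. It does not depend on $A$ either, because the iteration restricts to $\operatorname{supp}\mu\times K$. By induction, each $a_n$ is continuous in $(\mu,\omega)$. Hence $\beta$ is continuous on $P(A)$.

Finally, let $g_0\in G$ and $k_0\in K$. The map $(g,k)\mapsto(g_0gk_0,k_0^{-1}k)$ carries $\nu$ to the corresponding measure for $g_0\mu k_0$. It preserves the maps $F_{\omega\omega'}$ and turns $\rho_\omega$ into $g_0\rho_\omega k_0$. Thus $\beta(g_0\mu k_0)=g_0\beta(\mu)k_0$. ∎

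Lemma 3.5 and Proposition 3.6 verify the assumptions of Theorem 3.2. This proves Theorem A, which we record as follows.

**Theorem 3.7 (Fréchet slice theorem).** *For a proper continuous action of a tame Fréchet Lie group on a metrizable space, all stabilizers are compact Lie groups, and conditions (1)–(3) of Theorem A are equivalent at every point.*

**Corollary 3.8.** *Let $G$ be a tame Fréchet Lie group.*

1. *A free proper action of $G$ with paracompact orbit space is a locally trivial principal bundle.*
2. *If $G$ is a closed subgroup of a metrizable group $\Gamma$, then $\Gamma\to G\backslash\Gamma$ is a locally trivial principal bundle.*

*Proof.* The first claim is the case of trivial stabilizers. For the second, left multiplication by $G$ is proper and preserves a left-invariant metric on $\Gamma$. ∎

Part (2) is due to Gleason [Gl] for finite-dimensional $G$ and to Michael [Mi2] for Fréchet vector groups.

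### 3.3 Slice theorem for Banach actions

Let a Banach Lie group $G$ act smoothly and properly on a Banach manifold $M$. Fix $m\in M$, and put $H=G_m$ and $V=T_mM$. By [JN], $H$ is a compact Lie subgroup, and the derivative $\mathfrak g\to V$ of the orbit map has kernel $\mathfrak h$ and closed image $E$. We identify $E$ with an $H$-invariant closed complement of $\mathfrak h$ in $\mathfrak g$.

Averaging a chart over $H$ and applying the inverse function theorem gives a chart in which $H$ acts linearly. We use it to identify a neighborhood of $m$ with a neighborhood of $0$ in $V$, and we choose an $H$-invariant norm on $V$.

For small $\xi\in E$ and $y\in V$, put $\Phi(\xi,y)=\exp(\xi)y$. For every $\varepsilon>0$, there is a ball about the origin on which
$$\|\Phi(\xi,y)-\Phi(\xi',y)-(\xi-\xi')\|\le\varepsilon\|\xi-\xi'\|,\qquad\|\partial_y\Phi(\xi,y)\|\le2.\tag{3.7}$$
By Lemma 2.1, if $y$ and $gy$ are close enough to $0$, then
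$$g=\exp(\xi)h\quad\text{with }h\in H\text{ and }\xi\in E\text{ as small as we like.}\tag{3.8}$$

**Lemma 3.9.** *For a small open ball $U$ about $0$, the set $GU$ has a compatible invariant metric $d$ with the following properties. If $y,y'\in U$, then $d(y,y')\le\|y-y'\|$. If $y\in U$ and $2d(y,y')<\operatorname{dist}(y,V\setminus U)$, then $y'\in U$ and $\|y-y'\|\le2d(y,y')$.*

*Proof.* By (3.7) and (3.8), we can choose $U$ of radius less than $1$ such that the derivative of $g$ at $y$ has norm at most $2$ whenever $y,gy\in U$. Consider paths that are concatenations of finitely many translates $g_i[a_i,b_i]$ of segments in $U$. The cost of such a path is $\sum\|a_i-b_i\|$. Let $d(y,y')$ be the infimum of $1$ and the costs of all such paths from $y$ to $y'$.

This is an invariant pseudometric with the first property. While a path runs in $U$, its length for the norm is at most twice its cost. So a path from $y$ of cost less than $\frac12\operatorname{dist}(y,V\setminus U)$ cannot leave $U$, and the second property follows. The two properties show that $d$ is a metric inducing the given topology. ∎

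**Theorem 3.10 (Banach slice theorem).** *Every smooth proper action of a Banach Lie group on a Banach manifold has a topological slice at every point.*

*Proof.* Combine Lemma 3.9 and Theorem 3.7. ∎

## 4 Orbit type stratification

Let $M_{(H)}$ be the set of points whose stabilizer is conjugate to $H$. We call the connected components of the sets $M_{(H)}/G$ *strata*.

**Theorem 4.1 (Orbit type stratification).** *Let a Banach Lie group $G$ act smoothly and properly on a Banach manifold $M$.*

1. *Each stratum is locally closed in $M/G$. Over a stratum of type $(H)$, the map $\pi$ is a fiber bundle with fiber $G/H$.*
2. *If $\mathcal S'\neq\mathcal S$ are strata and $\mathcal S'\cap\overline{\mathcal S}\ne\emptyset$, then $\mathcal S'\subseteq\overline{\mathcal S}$ and $\mathcal S\cap\overline{\mathcal S'}=\emptyset$.*
3. *The partition into strata is locally finite.*
4. *If $M$ is separable, each stratum is a topological manifold modeled on some $\mathbb R^n$ or on $\ell^2$.*

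Together with Theorem 3.10, this gives Theorem B. We keep the notation of Section 3.3 and write $q:V\to V/E$ for the quotient map. A superscript $H$ denotes fixed points.

Let $S$ be a slice at $m$ inside the chart. A compact Lie group is not isomorphic to a proper closed subgroup of itself, so $S\cap M_{(H)}=S^H$. Hence $GS\cap M_{(H)}\cong G/H\times S^H$, and this set is closed in $GS$. This proves (1). Since $S$ can be taken arbitrarily small, we also see that
$$\text{the image of every neighborhood of $0$ in $V^H$ contains a neighborhood of $\pi m$ in $M_{(H)}/G$.}\tag{4.1}$$

### 4.1 Transversal representatives

Write $V=V^H\oplus W$, where $W$ is the kernel of averaging over $H$. Let $R$ be the linear span of the operators by which $H$ acts on $W$.

The algebra $R$ is finite-dimensional. Indeed, the representation is norm continuous because the action is smooth. By the Peter–Weyl theorem, there is a representative function $f$ on $H$ with $\|\int f(h)h\,dh-1\|<1$. The operator $\int f(h)h\,dh$ is then invertible, and its left translates span a finite-dimensional space.

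Regard $R$ as an $H$-module under left multiplication, with an invariant Euclidean norm $|\cdot|$. For $y=w+v\in V^H\oplus W$, define
$$T_y:R\to W,\quad a\mapsto av,\qquad F(y)=T_y(R).$$
The map $y\mapsto T_y$ is bounded and linear. Every equivariant linear map $\Xi:R\to V$ takes values in $W$ and equals $T_{\Xi(1)}$. We call $y$ *$c$-transversal* if $\|u\|\le c\|qu\|$ for all $u\in F(y)$. At such points, the stabilizer can be read off from the linear action.

**Lemma 4.2.** *For every $c$, there is a ball about $0$ in which all $c$-transversal points satisfy $G_y=H_y$.*

*Proof.* Let $g=\exp(\xi)h\in G_y$ as in (3.8). By (3.7), the vector $u=y-hy\in F(y)$ satisfies $\|u-\xi\|\le\varepsilon\|\xi\|$. Since $q\xi=0$, we get $\|u\|\le c\varepsilon\|\xi\|$, and then $\|\xi\|\le(c+1)\varepsilon\|\xi\|$. For small $\varepsilon$, this forces $\xi=0$. ∎

The next lemma replaces the missing complement of $E$.

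**Lemma 4.3.** *Let $y_n\to0$. After passing to a subsequence and moving each $y_n$ within its $G$-orbit, we can arrange that $y_n\to0$ and that all $y_n$ are $c$-transversal for one constant $c$.*

*Proof.* We suppress the index $n$ and write $T=T_y$. Constants do not depend on $n$, and $o(\cdot)$ refers to $n\to\infty$.

Call $j$ *attainable* if, after modifications as in the statement, there are a constant $c$, positive numbers $\sigma\to0$, and equivariant projections $\Pi$ of $R$ onto submodules $Q$ of dimension $j$, such that
$$\|\Pi\|\le c,\qquad\|T(1-\Pi)\|\le c\sigma,\tag{4.2}$$
$$\|Ta\|+\sigma|a|\le c\|qTa\|\quad\text{for }a\in Q.\tag{4.3}$$
The number $0$ is attainable, with $\sigma=\|T\|+1/n$. Let $j$ be the largest attainable number, and fix such data.

*Step 1: reducing the remainder.* Consider pairs $(\xi,\Pi')$, where $\xi\in E\cap W$ satisfies $T_\xi|_Q=0$ and $\Pi'$ is an equivariant projection onto $Q$. We require $\|\xi\|\le c_1\sigma$ and $\|\Pi'\|\le c_1$, with $c_1$ chosen below. Put
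$$T'=T_{\Phi(\xi,y)},\qquad Z=T'(1-\Pi').$$
By (3.7), $(T'-T)|_Q=o(\sigma)$. So, for large $n$, the map $T'$ satisfies (4.3) with $2c$ in place of $c$. Call the pair *reduced* if
$$\|Z-\Xi-T'\Lambda\|\ge\tfrac14\|Z\|\tag{4.4}$$
for all equivariant linear maps $\Xi:R\to E$ and $\Lambda:R\to Q$ that vanish on $Q$.

Suppose that $\Xi$ and $\Lambda$ violate (4.4). Applying $q$ gives $\|qT'\Lambda\|\le\frac54\|Z\|$. By (4.3),
$$\sigma\|\Lambda\|+\|T'\Lambda\|+\|\Xi\|\le C\|Z\|,\tag{4.5}$$
where $C$ depends only on $c$. Replace the pair by $(\xi-\Xi(1),\Pi'+\Lambda)$. By (3.7), and since $\Xi\Pi'=\Xi\Lambda=0$, the new remainder is
$$(T'-\Xi)(1-\Pi'-\Lambda)+o(\|Z\|)=Z-\Xi-T'\Lambda+o(\|Z\|).$$
For large $n$, its norm is at most $\frac12\|Z\|$.

Start at $(0,\Pi)$, where $\|Z\|\le c\sigma$, and repeat this step. By (4.5), the total change of $\xi$ is at most $C'\sigma$ and that of $\Pi'$ is at most $C'$, where $C'$ does not depend on $c_1$. So the choice $c_1=c+C'$ keeps all pairs admissible. The process either stops at a reduced pair or converges to a pair with $Z=0$, which is also reduced.

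Replace $y$ by $\Phi(\xi,y)$ and $\Pi$ by $\Pi'$, and enlarge $c$. Then (4.2), (4.3) and (4.4) hold with $T'=T$ and $Z=T(1-\Pi)$.

*Step 2: the remainder vanishes.* If $Z=0$ for infinitely many $n$, then $F(y)=T(Q)$ for these $n$, and (4.3) proves the lemma. Suppose instead that $\sigma'=\|Z\|>0$ for all large $n$. We show that a larger number than $j$ is attainable.

Let $\bar Z:R\to V/(E+TQ)$ be induced by $Z$. Lift $\bar Z$ to $V$ on an orthonormal basis, average over $H$, and compose with $1-\Pi$. For any $\eta>0$, this gives an equivariant lift $Z_1$ that vanishes on $Q$ and satisfies $\|Z_1\|\le C(\|\bar Z\|+\eta)$. By (4.3), the sum $E+TQ$ is direct and $T|_Q$ is injective. So $Z-Z_1=\Xi+T\Lambda$, with $\Xi$ and $\Lambda$ as in (4.4). It follows that $\sigma'\le C\|\bar Z\|$.

Decompose $\ker\Pi$ orthogonally into irreducible submodules. Since $\bar Z=\bar Z(1-\Pi)$, one of them, $R'$, satisfies $\sigma'\le C\|\bar Z|_{R'}\|$. For unit vectors $b,b'\in R'$, Schur's lemma gives
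$$b'=\dim R'\int_H\langle hb,b'\rangle\,hb\,dh.$$
Therefore $\|\bar Zb'\|\le\dim R'\,\|\bar Zb\|$, and so $\sigma'|b|\le C\|\bar Zb\|$ for all $b\in R'$.

Let $a\in Q$ and $b\in R'$. Since $Tb=Zb$, we obtain
$$\|Tb\|\le\sigma'|b|\le C\|\bar Zb\|\le C\|qT(a+b)\|.$$
Hence also $\|qTa\|\le C\|qT(a+b)\|$. Using (4.3) for $a$ and $\sigma'\le c\sigma$, we see that (4.3) holds on $Q\oplus R'$, with $\sigma'$ in place of $\sigma$ and a larger constant.

Let $p'$ be the orthogonal projection onto $R'$, and put $\Pi^+=\Pi+p'(1-\Pi)$. These are uniformly bounded equivariant projections onto $Q\oplus R'$. Since $T(1-\Pi^+)=Z(1-\Pi^+)$, they satisfy (4.2) with $\sigma'$. On a subsequence where $\dim R'$ is constant, this contradicts the maximality of $j$. ∎

### 4.2 The frontier condition

Let $p_n\to\pi m$ in $M/G$. Since $\pi$ is open, Lemma 4.3 gives, along a subsequence, $c$-transversal lifts
$$y_n=w_n+v_n\to0,\qquad w_n\in V^H,\quad v_n\in W.$$
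All points $w+tv_n$ with $w\in V^H$ and $t>0$ are $c$-transversal, and they have the same stabilizer in $H$. By Lemma 4.2, there is $\delta>0$ such that, for large $n$, the connected set
$$\{w+tv_n: w\in V^H,\ \|w\|<\delta,\ 0<t\le1\}\tag{4.6}$$
projects into the stratum of $p_n$.

*Proof of Theorem 4.1(2).* Let $\pi m\in\mathcal S'\cap\overline{\mathcal S}$, and take the $p_n$ in $\mathcal S$. Letting $t\to0$ in (4.6) and using (4.1), we see that $\overline{\mathcal S}$ contains a neighborhood of $\pi m$ in $\mathcal S'$. So $\mathcal S'\cap\overline{\mathcal S}$ is open and closed in $\mathcal S'$, and hence equals $\mathcal S'$.

By the slice theorem, the stabilizers over $\mathcal S$ are conjugate to subgroups of $H$. These subgroups are proper, because the components of $M_{(H)}/G$ are relatively closed. If $\mathcal S$ met $\overline{\mathcal S'}$, then $H$ would be conjugate to a proper subgroup of itself, which is impossible. ∎

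### 4.3 Local finiteness

Orbit types need not be locally finite for general locally convex spaces [DR1, §4.4]. In the Banach case, we reduce to a finite-dimensional representation.

*Proof of Theorem 4.1(3).* Let $v\in W$ be such that $q$ is injective on $F(v)$. By Lemma 4.2, the points $\pi(tv)$ with small $t>0$ lie in a single stratum $\mathcal S(v)$. By (4.6), every sequence $p_n\to\pi m$ has a subsequence with $p_n\in\mathcal S(v_n)$. So it suffices to show that $\mathcal S(v)$ takes finitely many values.

Let $L_t:F(v)\to W$, $0\le t\le1$, be a continuous path of equivariant linear maps that starts at the inclusion, with each $qL_t$ injective. The points $L_tv$ are $c$-transversal for one $c$, and they have the same stabilizer in $H$. Thus $\mathcal S(L_1v)=\mathcal S(v)$ by Lemma 4.2.

The module $qW$ has finitely many isotypic components. Choose a finite-dimensional submodule $N_0\subseteq qW$ that contains every finite-dimensional component, and $\dim R$ independent irreducible submodules of each of the others. Lift it isomorphically to a submodule $F_0\subseteq W$.

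We deform the inclusion $qF(v)\to qW$ through equivariant injections to a map into $N_0$. Leave it unchanged in the finite-dimensional components. In each other component, move linearly to an injection whose image meets $N_0+qF(v)$ trivially, and then linearly to an injection into $N_0$. This path stays in a finite-dimensional submodule, so it lifts to $W$. The equivariant lifts of a given map form a convex set. We can therefore extend the lifted path at both ends to a path $L_t$ as above with $L_1v\in F_0$.

Finally, by Lemma 4.2, the function $v\mapsto\mathcal S(v)$ on $F_0$ is constant on each path component of each $H$-orbit type subset. There are finitely many such components, since these subsets are semialgebraic and finite in number. ∎

### 4.4 Manifold structure of the strata

We use the following theorem of Toruńczyk [To]. Let $Y$ be a separable, completely metrizable absolute neighborhood retract (ANR). Suppose that for every continuous map $f:\bigsqcup_n[0,1]^n\to Y$ and every open cover $\mathcal U$ of $Y$, there is a continuous map that is $\mathcal U$-close to $f$ and sends the cubes to a discrete family of sets. Then $Y$ is an $\ell^2$-manifold. We verify this condition by means of translations, as Dobrowolski and Toruńczyk [DT] did for groups.

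*Proof of Theorem 4.1(4).* Let $\bar d$ be the metric on $GU/G$ induced by Lemma 3.9. Let $B$ be a small open ball about $0$ in $V^H$. By Lemma 4.2, all its points have stabilizer $H$. By (4.1), applied at each of them, $\pi:B\to M_{(H)}/G$ is open.

Let $y,y'\in B$. To compute $\bar d(\pi y,\pi y')$, it suffices to consider those $g$ with $d(gy,y')\le\|y-y'\|$. For these, Lemma 3.9 gives $\|gy-y'\|\le2d(gy,y')$, and so $\|gy-y\|\le3\|y-y'\|$. By (3.7) and (3.8), $gy=\Phi(\xi,y)$ with $\|\xi\|\le4\|y-y'\|$. Hence
$$\|q(y-y')\|\le2\bar d(\pi y,\pi y')+4\varepsilon\|y-y'\|,\tag{4.7}$$
where $\varepsilon$ can be made arbitrarily small by shrinking $B$.

Suppose first that $q(V^H)$ is finite-dimensional, and let $F$ be a complement of $E^H$ in $V^H$. The map $\Phi:E^H\times F\to V^H$ is a local diffeomorphism at the origin. So $\pi|_F$ is open near $0$. It is injective near $0$ by (4.7), and so it gives a chart.

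Now suppose that $q(V^H)$ is infinite-dimensional. By Riesz's lemma and averaging over $H$, there are $v_i\in V^H$ with $\|v_i\|\le2$ and $\|q(v_i-v_j)\|\ge\frac12$ for $i\ne j$. With $\varepsilon\le1/64$, (4.7) gives
$$\bar d\big(\pi(y+tv_i),\pi(y+tv_j)\big)\ge t/8\qquad(i\ne j,\ t>0)\tag{4.8}$$
whenever both points lie in $B$.

Choose a slice $S$ with $S^H\subseteq\frac12B$. Put $Y=\pi(S^H)$, and let $\varsigma:Y\to S^H$ be the inverse of $\pi$. Then $\varsigma\circ\pi$ retracts the open subset $B\cap GS$ of $V^H$ onto $S^H$. So $Y$ is a separable, completely metrizable ANR.

Let $f$ and $\mathcal U$ be as in Toruńczyk's theorem, and let $\tau_0$ be half the radius of $B$. The function
$$\tau(p)=\tfrac14\sup_{O\in\mathcal U}\min\big\{\tau_0,\ \bar d(p,\pi(B)\setminus O)\big\}$$
on $Y$ is positive and $\frac14$-Lipschitz. Put
$$f_i(z)=\pi\big(\varsigma(f(z))+\tau(f(z))\,v_i\big).$$
Then $\bar d(f_i(z),f(z))\le2\tau(f(z))$. So the $f_i$ take values in $Y$ and are $\mathcal U$-close to $f$. They are also equicontinuous.

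Let $L\subseteq Y$ be compact. By (4.8), for each $z$ only finitely many $f_i(z)$ lie within $\tau(f(z))/20$ of $L$. By equicontinuity, on any given cube we therefore have
$$\bar d(f_i(z),L)\ge\tau(f(z))/30\ge\tau(f_i(z))/45$$
for all large $i$. Inductively, define $\tilde f$ on the $n$-th cube to be such an $f_i$, where $L$ is the image of the earlier cubes under $\tilde f$. For each $p\in Y$, the ball of radius $\tau(p)/200$ about $p$ then meets the image of at most one cube. Hence $Y$ is an $\ell^2$-manifold. ∎

### 4.5 Regularity properties

We close with two examples that mark the limits of Theorem 4.1. The first shows that the strata need not be smooth, even for a free action.

**Example 4.4.** The Kalton–Peck space $Z_2$ is a separable Banach space with a bounded skew form $\omega$ and an uncomplemented closed subspace $E\cong\ell^2$. The form vanishes on $E\times E$ and identifies $E$ with $(Z_2/E)^*$, see [KP, KS]. The group $E$ acts smoothly, freely and properly on $M=Z_2\times\mathbb R$ by
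$$\xi\cdot(z,t)=(z+\xi,\ t+\omega(\xi,z)).$$

Suppose that a smooth invariant function $f$ on an invariant open set has $\partial_tf\neq0$ at some point. Near that point, a level set of $f$ is a graph $t=u(z)$, and invariance gives $du_z(\xi)=\omega(\xi,z)$ for $\xi\in E$. The symmetric form $b=d^2u_z$ then satisfies $b(\xi,\cdot)=\omega(\xi,\cdot)$. Consequently,
$$v\mapsto\tfrac12(b+\omega)(v,\cdot)\in(Z_2/E)^*\cong E$$
is a bounded projection onto $E$, which is a contradiction.

Thus smooth invariant functions do not separate the distinct orbits through $(z,t)$ and nearby $(z,t')$. The topological manifold $M/E$ has no smooth structure for which $\pi$ is smooth.

The second example shows that the frontier condition can fail for tame actions, even after passing to connected components. The family of projections is borrowed from polyfold theory [HWZ].

**Example 4.5.** Let $\chi$ be a real smooth function supported in $(-1,1)$ with $\sum_{i\in\mathbb Z}\chi(i-u)^2=1$ for all $u$. For $0<t<1$, let $P_t$ be the $\ell^2$-orthogonal projection of $\Sigma(\mathbb C)$ onto the line through $(\chi(i-1/t))_{i\ge0}$. For $t\le0$, put $P_t=0$. For $t>0$ we have
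$$\|\partial_t^nP_tv\|_j\le C_{n,j}\,t^{-2n}e^{-1/t}\|v\|_{j+1}.$$
Hence
$$(t,v)\mapsto\big(t,\,-P_tv+\sqrt{-1}\,(v-P_tv)\big)$$
generates a smooth tame action of $\mathbb Z_4$ on $(-1,1)\times\Sigma(\mathbb C)$.

The fixed set is $(-1,1)\times\{0\}$. The points with stabilizer $\mathbb Z_2$ form the connected set $\{(t,v):t>0,\ 0\ne v\in\operatorname{im}P_t\}$. All orbit type subsets are submanifolds, so suitable open sets are smooth slices in the sense of [DR1]. Nevertheless, the closure of the $\mathbb Z_2$-stratum meets the connected fixed set exactly in $[0,1)\times\{0\}$.
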